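\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\ms}{\mathsf{s}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\title{Increasing Quadrangulations via Pairs of Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bettinelli introduced two mappings that enlarge a planar quadrangulation with a boundary: one lengthens the boundary and the other creates a face. We give a short, self-contained proof that they are bijections, with the inverses he described. The marked maps on both sides are encoded by pairs of slices, and in this encoding the mappings simply attach a pendant edge to each slice. All the geodesics involved are recognized from vertex labels.
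\end{abstract}

\tableofcontents

\section{Introduction}

R\'emy's algorithm~\cite{Rem85} turns a uniform random tree into a uniform random tree of the next size. Bettinelli~\cite{Bet14} found an analogue for planar quadrangulations with a boundary. A few marked elements determine a path; the map is cut along this path and glued back with a shift of one step. His main results, Theorems~3 and~4 of~\cite{Bet14}, state that the mappings so obtained are bijections. The difficulty is that the shift changes distances, and yet the path must be recovered from the geodesics of the new map.

The original proof shows that a competing geodesic would wind forever around a marked element. This argument is repeated for each shape of the path, in each direction and for each bijection. In~\cite{Bet20}, Bettinelli extended the construction to bipartite maps and gave a second, simpler proof. It factors the mapping into two transfer bijections, passing through maps with two faces of odd degree, and it still follows geodesics of the new map back into the old one.

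Here we never compare distances before and after the shift. We look at the two pieces produced by the cut and find that, on both sides of the bijection, they are \emph{slices}. The bijection attaches one pendant edge to each of them, which is plainly reversible. The work reduces to two lemmas, each about a single cut along a self-avoiding path. We need no winding argument and no odd faces, and no argument about geodesics depends on the shape of the sliding path. We obtain both theorems, for the very mappings of~\cite{Bet14}.

Slices are due to Bouttier and Guitter~\cite{BG12}; see also~\cite[Chapter~2]{Bou19} and~\cite{AB25}. Lemma~\ref{lemjoin} and the tilt~$0$ case of Lemma~\ref{lemclose} are standard in that theory, and we reprove them. Slices of nonzero tilt are known to encode annular maps~\cite{BG14,BGM22,AB25}, by a construction that uses infinite geodesics in a universal cover. The tilt~$2$ case of Lemma~\ref{lemclose} is an instance of this correspondence. What we add is a direct proof of that case, which also identifies the cut as Bettinelli's right-most geodesic, and the resulting description of his bijections. The idea of deducing the second bijection from the first, by opening an edge into a face, comes from a note in~\cite[Section~3]{Bet20}. Finally, the two edges left over in tilt~$2$ recall the two unmatched leaves in Schaeffer's closure of Eulerian trees~\cite{Sch97}, which Schabanel~\cite{Sch25} used to explain other bijections of the cut-and-slide kind.

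\section{Setting and presentation of the results}

All our maps are planar and \emph{bipartite}: their faces, or equivalently their cycles, have even length. The map with one vertex and no edge is allowed. A \emph{half-edge} is an oriented edge. The half-edges having a given face on their left form its \emph{contour}, and the gaps between consecutive ones are its \emph{corners}. Marking a corner divides it in two, so that several marks in one corner come in a definite order. When we speak of distances or paths, a corner stands for its vertex. We write $|p|$ for the length of a path~$p$ and $\bar p$ for its reverse, and we concatenate paths by juxtaposition.

Two elementary facts will be used.
\begin{itemize}
\item The distances to a vertex~$v$ differ by exactly~$1$ across each edge. Thus each edge has one orientation \emph{directed toward}~$v$, and half of the half-edges in any contour are directed toward~$v$.
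\item Suppose that the vertices carry integer labels differing by exactly~$1$ across each edge. Call a half-edge or a path \emph{descending} if the labels decrease along it, and \emph{ascending} if they increase. Then:
\begin{equation}\tag{L}\label{L}
\parbox{.8\linewidth}{if there is a descending path from~$u$ to~$u'$, the geodesics from~$u$ to~$u'$ are exactly the descending paths from~$u$ to~$u'$.}
\end{equation}
\end{itemize}

\begin{defi}
For $n\ge0$ and $p\ge1$, let $\Q_{n,p}$ be the set of maps made of an external face of degree~$2p$, carrying a root corner, and of~$n$ internal faces of degree~$4$.
\end{defi}

Such a map has $2n+p$ edges and $n+p+1$ vertices. As in~\cite{Bet14}, we mark these maps in four ways.
\begin{itemize}
\item In $\Q_{n,p}^{\rm ecc}$, we mark an edge~$e$ and two corners $c$, $c'$ of the external face.
\item In $\Q_{n,p+1}^{\rm vhh}$, we mark a vertex~$v$ and two distinct half-edges $h$, $h'$ of the external contour, both directed toward~$v$.
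\item In $\Q_{n,p}^{\rm eem}$, we mark two edges $e$, $e'$ and choose $m\in\{\mc,\ms_1,\ms_2\}$. If both marks are on the same edge, we specify on which side each one lies.
\item In $\Q_{n+1,p}^{\rm fv}$, we mark an internal face~$f$ and a vertex~$v$.
\end{itemize}
Theorem~\ref{thmp} below puts the first two sets in bijection, and Theorem~\ref{thmn} the last two. This gives
\begin{align*}
(2p+1)(2p+2)(2n+p)\,|\Q_{n,p}|&=p\,(p+1)(n+p+2)\,|\Q_{n,p+1}|,\\
3(2n+p)(2n+p+1)\,|\Q_{n,p}|&=(n+1)(n+p+2)\,|\Q_{n+1,p}|,
\end{align*}
and hence, from $|\Q_{0,1}|=1$, Tutte's formula~\cite{Tut62} for $|\Q_{n,p}|$.

\bigskip

Let us describe the paths along which we cut. A geodesic to a vertex~$v$, started from a corner or from the end of a half-edge, is \emph{left-most} if no half-edge leaving it on its left is directed toward~$v$. At the first vertex, the sides are determined by the starting corner or half-edge. There is exactly one such geodesic: at each step, take the first half-edge directed toward~$v$ in clockwise order. \emph{Right-most} geodesics are defined symmetrically.

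A \emph{target} is a vertex or an edge. With a corner~$c$ and a target~$x$, we associate a self-avoiding path $\gamma(c,x)$ starting from~$c$.
\begin{itemize}
\item If~$x$ is a vertex, $\gamma(c,x)$ is the left-most geodesic from~$c$ to~$x$.
\item If~$x$ is an edge, orient it toward~$c$ and continue with the right-most geodesic to~$c$. The reverse of this path is $\gamma(c,x)$; its last edge is~$x$.
\end{itemize}

\begin{defi}
For two corners $c$, $c'$ of the same face, the \emph{sliding path} is
$$\pp(x,c,c')=\gamma(c,x)\,\overline{\gamma(c',x)},$$
except that, if~$x$ is an edge that $\gamma(c,x)$ and $\gamma(c',x)$ traverse in opposite directions, it is only traversed once.
\end{defi}

We will see that the sliding path is either self-avoiding or \emph{pinched}, that is, self-avoiding apart from one trip back and forth along a path grafted on one of its sides. Cutting along it from~$c$ to~$c'$ produces a \emph{left part} and a \emph{right part}, each bordered by a copy of the path. The grafted path is slit open in the part where it lies, and it becomes a dangling path in the other part.

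Section~\ref{secslices} determines which pairs of parts can occur. Sections~\ref{secp} and~\ref{secn} recall Bettinelli's mappings and deduce his two theorems.

\section{Cutting maps into slices}\label{secslices}

\begin{defi}
A \emph{slice} is a map with an outer face whose contour is written as $\ell\,\bar r\,b$. The possibly empty paths $\ell$, $r$, $b$ are the \emph{left side}, the \emph{right side} and the \emph{base}, and the common end~$o$ of~$\ell$ and~$r$ is the \emph{apex}. We require that
\begin{itemize}
\item[\textup{(i)}] $\ell$ is a geodesic;
\item[\textup{(ii)}] $r$ is the only geodesic between its ends;
\item[\textup{(iii)}] $\ell$ and~$r$ have no common vertex but~$o$.
\end{itemize}
The \emph{tilt} of the slice is $|\ell|-|r|$.
\end{defi}

We label the vertices of a slice with their distance to the apex. Condition~(ii) then reads:
\begin{equation}\tag{R}\label{R}
\text{the descending half-edges leaving the vertices of~$r$ are exactly those of~$r$.}
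\end{equation}

Giving a \emph{tail} to a slice means attaching a dangling path at the apex, between the two sides, and appending it to both of them. Its tip becomes the apex (Figure~\ref{fig}). This preserves (i), (ii) and the tilt. Conversely, a map satisfying (i) and~(ii) is a slice with a possibly empty tail, because (ii) forces the sides to coincide from their first common vertex on.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,scale=.85]
\foreach \x in {0,4.6,9.2}{
 \begin{scope}[xshift=\x cm]
  \fill[black!10] (0,0)--(1.2,2)--(2.4,0)--cycle;
  \draw[->] (0,0)--node[left]{$\ell$}(1.15,1.92);
  \draw[->] (2.4,0)--node[right]{$r$}(1.25,1.92);
  \draw[->] (2.4,0)--node[below]{$b$}(0.08,0);
  \fill (0,0) circle (2pt) (2.4,0) circle (2pt) (1.2,2) circle (2pt);
 \end{scope}}
\node[above] at (1.2,2){$o$};
\draw (5.8,2)--(5.8,3) node[above]{$o$};
\fill (5.8,2.5) circle (2pt) (5.8,3) circle (2pt);
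\node[above] at (10.4,2){$o$};
\draw[->] (12.3,-.6)--node[above right]{$h$}(11.67,-.06);
\fill (12.3,-.6) circle (2pt);
\end{tikzpicture}
\caption{A slice; the same slice with a tail; the same slice with a pendant edge~$h$, which becomes the first half-edge of both the right side and the base.}
\label{fig}
\end{figure}

In each gluing below, the \emph{seam} is the path formed by the glued edges. The sides and the base of a slice~$S_i$ are denoted by $\ell_i$, $r_i$, $b_i$.

\subsection{Joining two slices}

To \emph{join} $S_1$ and~$S_2$, give a tail to one of them if needed so that $|r_1|=|\ell_2|$, and glue~$r_1$ onto~$\ell_2$. The result $S_1S_2$ has sides~$\ell_1$ and~$r_2$, tail included, and base $b_2b_1$. We mark the corner~$c$ between~$b_2$ and~$b_1$. Note that the tilts add up.

\begin{lem}\label{lemjoin}
Joining is a bijection from pairs of slices to slices with a marked corner~$c$ on the base. The seam is the left-most geodesic from~$c$ to the apex, and the labels of each slice are preserved up to an additive constant.
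\end{lem}

\begin{proof}
Once the tail is added, the labels agree along the seam. Every vertex has a descending path to the apex, so by~\eqref{L} the labels are the distances to the apex in $S_1S_2$. This gives~(i). By~\eqref{R} for~$S_1$, the half-edges leaving the seam on its left are ascending. Hence the seam is left-most, and~\eqref{R} still holds for~$r_2$. Finally, $\ell_1$ and~$r_2$ can only meet on the seam, and the one that belongs to a slice without a tail touches the seam only at the apex. This gives~(iii).

Conversely, cut a slice along the left-most geodesic~$\gamma$ from~$c$ to the apex. The left part has sides $\ell$ and~$\gamma$, and the right part has sides $\gamma$ and~$r$. Both parts are submaps of the slice, so these paths are still geodesics and~$r$ is still unique. In the left part $\gamma$ is unique too, since another geodesic would leave it on its left. The parts are therefore slices with tails. By~(iii), at most one of the tails is nonempty, and removing it gives the required pair.
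\end{proof}

\subsection{Closing a slice}

To \emph{close} a slice of tilt $k\in\{0,2\}$, fold the self-avoiding path $r\bar\ell$ at its midpoint. In other words, glue~$r$ onto the beginning of~$\ell$ and, if $k=2$, glue the last two edges of~$\ell$ to each other. The base becomes the contour of a face, and we mark the corner~$c$ where it starts. The seam is a path starting from~$c$. We let~$x$ be its last vertex if $k=0$, and its last edge if $k=2$.

\begin{lem}\label{lemclose}
Closing is a bijection from slices of tilt~$0$ (resp.~$2$) to maps with a marked corner~$c$ and a marked vertex (resp.\ edge)~$x$. The seam is $\gamma(c,x)$. In tilt~$0$, the labels become the distances to~$x$.
\end{lem}

\begin{proof}
Folding is undone by slitting the seam open from~$c$, leaving its last vertex whole. So we must check that the seam is $\gamma(c,x)$, and that slitting any map along $\gamma(c,x)$ gives a slice. Condition~(iii) is automatic, as $\gamma(c,x)$ is self-avoiding.

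\paragraph{Tilt 0.}
The labels agree on the two sides, so they pass to the closed map, where they are the distances to~$x$ by~\eqref{L}. The seam is left-most by~\eqref{R}. Conversely, slit a map along $\gamma(c,x)$, and let~$r$ be the left bank and~$\ell$ the right bank. Slitting does not shorten distances, so both are geodesics. A second geodesic between the ends of~$r$ would leave $\gamma(c,x)$ on its left, which is impossible.

\paragraph{Tilt 2.}
\emph{Add~$2$ to the labels of the vertices of~$r$.} By~\eqref{R}, a half-edge leaving~$r$ along an edge that is not on~$r$ was ascending, and its end is not on~$r$. It is now descending. So the labels still differ by~$1$ across each edge. Moreover, they now agree on the vertices to be identified, and thus pass to the closed map.

The seam is descending. By~\eqref{L}, it is a geodesic, and all the geodesics from~$c$ to its vertices are descending. In particular, the half-edges leaving the seam that are directed toward~$c$ are ascending. But the half-edges leaving it from the vertices of~$r$, on its left, have just been made descending. Read backward, the seam is therefore the edge~$x$ oriented toward~$c$, followed by the right-most geodesic to~$c$. That is, the seam is $\gamma(c,x)$.

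Conversely, slit a map along $\gamma(c,x)$, whose length we denote by $d+1$. Let~$r$ consist of the first~$d$ edges of the left bank, and let~$o$ be its end. Let~$\ell$ be the right bank, followed by the remaining edge of the left bank, so that $|\ell|=d+2$. Consider a path of length at most~$d$ from~$o$ to the origin of~$r$ or to the origin of~$\ell$. In the original map, it is a geodesic toward~$c$. If it ever left~$\bar r$, it would leave a right-most geodesic on its right. So it is~$\bar r$. This proves~(ii), and it shows that the ends of~$\ell$ are at distance greater than~$d$. By parity this distance is $d+2$, which is~(i).
\end{proof}

\subsection{Sewing a pair of slices}

Let $(S_1,S_2)$ have total tilt $k\in\{0,2\}$. The lengths of the \emph{arcs} $r_1\bar\ell_1$ and $\ell_2\bar r_2$ have the same parity. To \emph{sew} the pair, give a tail to the slice with the shorter arc so as to make these lengths equal, and glue one arc onto the other. With the tail included, we have
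\begin{equation}\label{offset}
|\ell_2|-|r_1|=|\ell_1|-|r_2|=k/2.
\end{equation}
So the two apexes are glued into one vertex if $k=0$, and they are the ends of one edge of the seam if $k=2$. We call this vertex or edge~$x$. The two bases form the contour of a face, in which we mark the corners~$c$ and~$c'$ where $b_1$ and~$b_2$ start. The construction is symmetric: exchanging~$S_1$ and~$S_2$ only exchanges~$c$ and~$c'$.

\begin{prop}\label{propsew}
Sewing is a bijection from pairs of slices of total tilt~$0$ (resp.~$2$) to maps with a marked vertex (resp.\ edge)~$x$ and two marked corners $c$, $c'$ in the same face. The seam is $\pp(x,c,c')$. Hence this path is self-avoiding or pinched, and its left and right parts are $S_1$ and~$S_2$, tail included. In total tilt~$0$, the descending half-edges of the slices are those directed toward~$x$.
\end{prop}

\begin{proof}
We claim that sewing amounts to joining and then closing. Glue the arcs starting from~$c$, and stop on reaching the original apex of one of the slices. This builds $S_1S_2$. What remains of the two arcs, tail excluded, is the path $r\bar\ell$ of this slice. If there is no tail, the two remainders have the same length, and gluing them folds this path at its midpoint. If there is a tail, then by~\eqref{offset} we stopped at its foot. Gluing the other arc onto the two sides of the tail folds a portion of that arc, and the rest of the gluing continues the same fold. In both cases we have closed $S_1S_2$, with corner~$c'$ and target~$x$.

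Lemmas~\ref{lemjoin} and~\ref{lemclose} now give the bijection and the statement on descending half-edges. They also show that the seam of this closing is $\gamma(c',x)$. By symmetry, sewing also amounts to closing $S_2S_1$, with seam $\gamma(c,x)$. These two paths follow the glued arcs from their two ends. They stop at the same point, namely the tip of the tail or else the common apex, except when $k=2$ and there is no tail; then they overlap exactly on the edge~$x$. So the glued arcs form $\pp(x,c,c')$.
\end{proof}

\section{Modifying the degree of a face}\label{secp}

The degrees of the other faces play no role in this section, so we work with arbitrary bipartite maps, as in~\cite[Section~3]{Bet20}. Let $\M^{\rm ecc}$ be the set of maps with a marked edge~$e$ and two marked corners $c$, $c'$ in a face~$f$. Let $\M^{\rm vhh}$ be the set of maps with a marked vertex~$v$ and two distinct half-edges $h$, $h'$ in the contour of a face~$f$, both directed toward~$v$. The next two constructions are those of~\cite[Sections~4.1 and~4.2]{Bet14}.

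\subsection{Adding two half-edges}

Given $(\m;e,c,c')\in\M^{\rm ecc}$, cut along $\pp=\pp(e,c,c')$. Attach a pendant edge~$h$ at~$c$ in the left part and a pendant edge~$h'$ at~$c'$ in the right part, both oriented away from their leaf. Glue the path $h\,\pp$ of the left part onto the path $\pp\,\overline{h'}$ of the right part, and call the result~$\m'$. If~$\pp$ is pinched, let~$v$ be the tip of the dangling path. Otherwise, let~$v$ be the end of~$e$ closer to~$c$, taken in the left part. We set $\Phi_\up(\m;e,c,c')=(\m';v,h,h')$.

\subsection{Removing two half-edges}

Given $(\m';v,h,h')\in\M^{\rm vhh}$, let $c$ and~$c'$ be the corners of~$f$ just before~$h$ and~$h'$, and cut along $\pp=\pp(v,c,c')$. Delete the first edge of the left copy of~$\pp$ and the last edge of its right copy. These are pendant edges, and they leave two corners that we again call $c$ and~$c'$. Glue the shortened copies together, and call the result~$\m$. Let~$e$ be the edge that precedes~$v$ on the right copy. We set $\Phi_\dn(\m';v,h,h')=(\m;e,c,c')$.

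\medskip

Both operations leave the faces other than~$f$ intact, and they change the contour of~$f$ only by trading $c$, $c'$ for $h$, $h'$. A root corner is therefore carried along, whether or not it lies in~$f$. When~$f$ is the external face of a quadrangulation, $\Phi_\up$ and~$\Phi_\dn$ are the mappings $\Phi_{n,p\up}$ and $\Phi_{n,p+1\dn}$ of~\cite{Bet14}.

\subsection{The two mappings are mutually inverse}

\begin{thm}\label{thmp}
The mappings $\Phi_\up:\M^{\rm ecc}\to\M^{\rm vhh}$ and $\Phi_\dn:\M^{\rm vhh}\to\M^{\rm ecc}$ are well defined and mutually inverse. In particular, so are $\Phi_{n,p\up}:\Q_{n,p}^{\rm ecc}\to\Q_{n,p+1}^{\rm vhh}$ and $\Phi_{n,p+1\dn}:\Q_{n,p+1}^{\rm vhh}\to\Q_{n,p}^{\rm ecc}$.
\end{thm}

\begin{proof}
By Proposition~\ref{propsew}, cutting identifies $\M^{\rm ecc}$ with the pairs of slices of total tilt~$2$. It identifies $\M^{\rm vhh}$ with the pairs of total tilt~$0$ in which both bases start with a descending half-edge.

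By~\eqref{R}, the first half-edge of a base is descending if and only if it is also the first half-edge of the right side. It is then a pendant edge, as on the right of Figure~\ref{fig}. Deleting it leaves a slice whose tilt is larger by~$1$. Conversely, attaching such an edge to any slice gives a slice. Doing this in both slices is thus a bijection between our two sets of pairs.

Both arcs change length by one, so the tail is unaffected. Hence $\Phi_\up$ consists in cutting, attaching the two edges and sewing, while $\Phi_\dn$ consists in cutting, deleting them and sewing. The new marks are those given by sewing: $v$ is the common apex, and~$e$ is the last edge of~$\ell_2$, tail included.
\end{proof}

\section{Changing the number of faces}\label{secn}

Opening~$e'$ into a face~$f$ of degree~$2$ turns $(\q;e,e')$ into a map with one marked edge~$e$, which may be a side of~$f$. This is a bijection, thanks to the convention on marking an edge twice. The mappings of~\cite[Section~5]{Bet14} are $\Phi_\dn$ and~$\Phi_\up$ applied to this face, together with rules for the letter~$m$.

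\subsection{Removing a face}\label{secn-}

Given $(\q';f,v)\in\Q_{n+1,p}^{\rm fv}$, apply $\Phi_\dn$ to the two half-edges $h$, $h'$ of~$f$ that are directed toward~$v$. The face~$f$ now has degree~$2$; collapse it into an edge~$e'$, and call the result~$\q$. If $h$ and~$h'$ are opposite in~$f$, set $m=\mc$.

Otherwise, write the contour of~$f$ as $h_1h_2h_3h_4$ with $\{h,h'\}=\{h_3,h_4\}$. Let~$\gamma$ be the left-most geodesic to~$v$ from the corner before~$h_4$. Follow the left-most geodesic from~$h_1$ to~$v$ until it first meets~$\gamma$, at a vertex~$u$. Meeting~$\gamma$ at its origin counts as arriving from the right.
\begin{itemize}
\item If $u=v$, or if we arrive from the left of~$\gamma$, set $m=\ms_1$.
\item If we arrive from the right and $d(u,v)\ge2$, set $m=\ms_2$.
\item If we arrive from the right and $d(u,v)=1$, consider the cycle made of~$h_1$, the path just followed and a portion of~$\gamma$. Set $m=\ms_1$ if the external face is on its right, and $m=\ms_2$ otherwise.\footnote{When $|\gamma|=1$ and~$u$ is the origin of~$\gamma$, the cases listed in~\cite{Bet14} overlap; it is this last rule that applies.}
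\end{itemize}
We set $\Phi_{n+1\dn,p}(\q';f,v)=(\q;e,e',m)$.

\subsection{Adding a face}\label{secn+}

Given $(\q;e,e',m)\in\Q_{n,p}^{\rm eem}$, open~$e'$ into a face~$f$ with corners $z$ and~$w$. We call~$z$ the $\ms_1$-corner, and~$w$ the $\ms_2$-corner, if $z$ is closer to~$e$ than~$w$ is, or if they are equally close and the external face lies in the left part of $\pp(e,z,w)$. Exactly one of the two corners is the $\ms_1$-corner.

If $m=\mc$, put one of the marks $c$, $c'$ in each corner of~$f$. If $m=\ms_i$, put both in the $\ms_i$-corner. Apply $\Phi_\up$ and forget $h$, $h'$. The outcome is $\Phi_{n\up,p}(\q;e,e',m)=(\q';f,v)$.

\medskip

In~\cite{Bet14}, the opening or collapsing of~$f$ is written as part of the gluing. Here is the correspondence. For $m=\mc$, the two loops glued there are our two arcs, each completed by one side of the face of degree~$2$. For $m=\ms_i$, one of our parts is just a path, so the cut reduces to a single slit. Write $\gamma=h_4\,g$, and let $g^l$ and~$g^r$ be the left and right banks of~$g$. Our removal then glues $\bar h_1\,g^l$ onto the beginning of $h_2h_3h_4\,g^r$, and glues the two remaining edges into~$e$, as in~\cite[Section~5.1.2]{Bet14}. To add a face, \cite[Section~5.2]{Bet14} performs the opposite gluings along the right-most geodesics from~$e$ to the ends of~$e'$. These are the reverses of $\gamma(z,e)$ and $\gamma(w,e)$, and for $m=\ms_i$ one of them is selected by the rule above.

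\subsection{The two mappings are mutually inverse}

\begin{thm}\label{thmn}
The mappings $\Phi_{n\up,p}:\Q_{n,p}^{\rm eem}\to\Q_{n+1,p}^{\rm fv}$ and $\Phi_{n+1\dn,p}:\Q_{n+1,p}^{\rm fv}\to\Q_{n,p}^{\rm eem}$ are well defined and mutually inverse.
\end{thm}

\begin{proof}
Since sewing is symmetric, exchanging $h$ and~$h'$ only exchanges $c$ and~$c'$. Theorem~\ref{thmp} thus gives a bijection between $\Q_{n+1,p}^{\rm fv}$ and the triples $(\q;e,e')$ equipped with an unordered pair of marks in the corners of the opened edge~$e'$. There are three such pairs, and the two marks lie in different corners exactly when $h$ and~$h'$ are opposite.

It only remains to see that the two rules for naming $\ms_1$ and~$\ms_2$ agree. Take $h=h_3$ and $h'=h_4$. After the removal, let $z$ and~$w$ be the corners before $h_1$ and~$h_2$, so that both marks are in~$z$. The slice with base~$h_3$ is a single edge. Deleting the pendant edges therefore leaves only one nontrivial slice~$S$, with base $h_1h_2$. Its right side runs along the left bank of~$\gamma$, and its left side along the right bank. By Lemma~\ref{lemjoin}, $S=T_2T_1$, where $T_i$ has base~$h_i$ and tilt~$1$. Let~$t_i$ be the length of the right side of~$T_i$.

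The seam of this join is the left-most geodesic from~$h_1$. If $t_1<t_2$, it first meets the right side of~$S$, possibly at the apex. Otherwise it first meets the left side, at distance $t_1+1-t_2$ from the apex. When $t_1=t_2$, the faces on the right of the cycle of Section~\ref{secn-} are those of~$T_1$. So we set $m=\ms_1$ if and only if
\begin{equation}\label{mark}
t_1<t_2,\qquad\text{or}\qquad t_1=t_2\ \text{ and the external face is in }T_1.
\end{equation}

On the other hand, the new map is the closing of $T_2T_1$, that is, the sewing of $(T_1,T_2)$ with marks $e$, $z$, $w$. In particular, $T_1$ is the left part of $\pp(e,z,w)$. By Lemma~\ref{lemclose}, the distances from $z$ and~$w$ to~$e$ are the lengths of the right sides of $T_2T_1$ and $T_1T_2$, namely
$$\max(t_1,t_2-1)\qquad\text{and}\qquad\max(t_2,t_1-1).$$
The first is smaller exactly when $t_1<t_2$, and they are equal exactly when $t_1=t_2$. Thus~\eqref{mark} says that~$z$ is the $\ms_1$-corner of Section~\ref{secn+}.
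\end{proof}

\begin{thebibliography}{BGM22}

\bibitem[AB25]{AB25}
M.~Albenque and J.~Bouttier.
The slice decomposition of planar hypermaps.
arXiv:2509.06850, 2025.

\bibitem[Bet14]{Bet14}
J.~Bettinelli.
Increasing forests and quadrangulations via a bijective approach.
\emph{J. Combin. Theory Ser.~A}, 122:107--125, 2014. arXiv:1203.2365.

\bibitem[Bet20]{Bet20}
J.~Bettinelli.
Slit-slide-sew bijections for bipartite and quasibipartite plane maps.
\emph{Electron. J. Combin.}, 27(3):P3.4, 2020. arXiv:1811.07845.

\bibitem[BG12]{BG12}
J.~Bouttier and E.~Guitter.
Planar maps and continued fractions.
\emph{Comm. Math. Phys.}, 309:623--662, 2012.

\bibitem[BG14]{BG14}
J.~Bouttier and E.~Guitter.
On irreducible maps and slices.
\emph{Combin. Probab. Comput.}, 23:914--972, 2014.

\bibitem[BGM22]{BGM22}
J.~Bouttier, E.~Guitter and G.~Miermont.
On quasi-polynomials counting planar tight maps.
arXiv:2203.14796, 2022.

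\bibitem[Bou19]{Bou19}
J.~Bouttier.
\emph{Planar maps and random partitions}.
Habilitation thesis, arXiv:1912.06855, 2019.

\bibitem[R\'em85]{Rem85}
J.-L.~R\'emy.
Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur g\'en\'eration al\'eatoire.
\emph{RAIRO Inform. Th\'eor.}, 19(2):179--195, 1985.

\bibitem[Sch97]{Sch97}
G.~Schaeffer.
Bijective census and random generation of Eulerian planar maps with prescribed vertex degrees.
\emph{Electron. J. Combin.}, 4(1):R20, 1997.

\bibitem[Sch25]{Sch25}
J.~Schabanel.
Slit-slide-sew bijections for planar bipartite maps with prescribed degrees.
arXiv:2502.07582, 2025.

\bibitem[Tut62]{Tut62}
W.~T. Tutte.
A census of slicings.
\emph{Canad. J. Math.}, 14:708--722, 1962.

\end{thebibliography}

\end{document}
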